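\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hopf}{\mathsf{Hopf}_{\Bbbk,\mathrm{coc}}}
\newcommand{\Coalg}{\mathsf{Coalg}_{\Bbbk,\mathrm{coc}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
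\newcommand{\qq}{/\!\!/}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cotens}{\mathbin{\square}}
\DeclareMathOperator{\Hker}{Hker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CExt}{CExt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\allowdisplaybreaks

\begin{document}
\title[Homology of non-cleft extensions]{Homology of non-cleft extensions of cocommutative Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gran and Sciandra obtained a Hopf formula for the second homology of a cocommutative Hopf algebra, and a 5-term exact sequence, for extensions that split as coalgebras. We remove this hypothesis over every field and extend both results to all degrees. The Hopf formulae turn out to compute the Sweedler-type homology of Bichon and Kassel, which also classifies all central extensions. The proof rests on a descent theorem for Takeuchi's free commutative Hopf algebra. It replaces the use of regular projectives, of which there are enough only over real closed fields and algebraically closed fields of characteristic zero. By a degeneration argument, we also remove cleftness from the Hopf formula and the 5-term sequence with nilpotent coefficients of any class. For general Birkhoff subcategories this is shown to be impossible.
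\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this article is to make the homology theory of cocommutative Hopf algebras available for all short exact sequences, in all degrees and over any field $\Bbbk$. The category $\Hopf$ of these Hopf algebras is semi-abelian \cite{GSV}. M.~Gran and A.~Sciandra \cite{GS} observed that it has enough projectives relative to the class $\Ee$ of \emph{cleft extensions}, by which they mean the morphisms admitting a coalgebra section. For a cleft extension $P\to B$ with $\Ee$-projective domain and kernel $R$, they identified the fundamental group of $B$ with
\[
\HH_2(B)=(R\cap[P,P])\qq[R,P],
\]
where $X\qq Y=X/XY^+$, and they attached a Stallings--Stammbach 5-term exact sequence to each cleft extension \cite[Proposition 6.3 and Theorem 6.7]{GS}. Their approach has since been carried over to Hopf braces \cite{BGS}, again by means of cleft extensions.

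Cleftness is a real restriction: non-cleft surjections exist unless $\Bbbk$ is algebraically closed of characteristic zero. The general results on higher Hopf formulae \cite{EGV,Ev,AV} do not reach them, since these results use projectives relative to the extensions under study. Indeed, $\Hopf$ has enough regular projectives only if $\operatorname{char}\Bbbk=0$ and $[\overline\Bbbk:\Bbbk]\le2$. Over any other field, even weak universal normal extensions can fail to exist (Proposition \ref{fields}).

We prove that, in spite of this, \emph{every} surjective morphism $f\colon A\to B$ in $\Hopf$, with kernel $K$, yields a long exact sequence
\begin{multline*}
\cdots\to\HH_3(A)\to\HH_3(B)\to\HH_3(f)\to\HH_2(A)\to\HH_2(B)\\
\to K\qq[K,A]\to\HH_1(A)\to\HH_1(B)\to\zero,
\end{multline*}
in which $\HH_2$ is the same functor as in \cite{GS} (Theorem \ref{long}). All the higher terms are given by Hopf formulae (Theorem \ref{hopf}). In particular,
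\[
\HH_{n+1}(B)\cong\Big([P_\emptyset,P_\emptyset]\cap\bigcap_{i=1}^nK_i\Big)\Big/\!\!\!\Big/\prod_{I\subseteq\{1,\dots,n\}}\Big[\bigcap_{i\in I}K_i,\bigcap_{i\notin I}K_i\Big]
\]
for any $n$-fold presentation $P$ of $B$ by $\Ee$-projective Hopf algebras, where the $K_i$ are the kernels of the edges leaving the initial vertex $P_\emptyset$. No morphism of the presentation has to be cleft. The left-hand side is defined without presentations: it is the Sweedler-type homology of J.~Bichon and C.~Kassel \cite{BK}. We also classify all central extensions (Theorem \ref{classification}), and deduce that the fundamental group of \cite{GS} is the limit of the Galois groups of all normal extensions (Corollary \ref{limit}).

These facts depend on the coefficients, and are not formal consequences of semi-abelianness. If abelianisation is replaced by abelianisation modulo $p=\operatorname{char}\Bbbk$, the 5-term sequence fails for non-cleft extensions (Proposition \ref{failure}). In the last section we show that it does hold, together with the Hopf formula in degree two, for the reflection onto nilpotent Hopf algebras of any given class (Theorem \ref{nilpotent}). Higher degrees are treated here for abelianisation only.

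Two tools specific to Hopf algebras are used. The first is a descent theorem for the free commutative Hopf algebra on a coalgebra (Theorem \ref{descent}), in the spirit of the exactness of the Amitsur complex. It lets us transport to $\Hopf$ the Hurewicz theorem for cubes \cite{BL}, from which R.~Brown and G.~Ellis derived their formulae for groups \cite{BE} (see also \cite{DIP}). The second is a filtration which makes the generators of a free Hopf algebra grouplike or primitive, and which is compatible with its lower central series (Lemma \ref{flat}).

\medskip
\noindent\textit{Notations and conventions}. All coalgebras and Hopf algebras are cocommutative, and we write $\Delta(x)=x_1\ot x_2$. The kernel of a morphism $f$ in $\Hopf$ is $\Hker(f)$, and the zero object $\Bbbk$ is denoted by $\zero$. We write $\Aa$ for the full subcategory of commutative objects, $\ab\colon\Hopf\to\Aa$ for the reflector, and $[n]$ for $\{1,\dots,n\}$.

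\section{Preliminaries}
This section fixes the terminology and collects the known results on which we rely.

\medskip
\noindent\textbf{Hopf algebras as internal groups}. In the category $\Coalg$ of coalgebras, binary products are tensor products and pullbacks are cotensor products $\cotens$. This category is cartesian closed \cite{Barr}. Its internal groups form $\Hopf$, and its internal abelian groups form $\Aa$. The elements of the groups $A(X)=\Coalg(X,A)$ are called \emph{points} of $A$. We compute with them in group notation, additively if $A\in\Aa$.

The regular epimorphisms of $\Hopf$ are the surjections. For normal Hopf subalgebras $X,Y$, the subalgebra $[X,Y]$ generated by the elements $x_1y_1S(x_2)S(y_2)$ is a normal Hopf subalgebra, and it is preserved by surjections \cite{GSV}. The \emph{normal}, or \emph{central}, extensions are the surjections with central kernel \cite[Proposition 4.1]{GS}.

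The category $\Aa$ is abelian. Its filtered colimits are those of vector spaces, and it is generated by its objects of countable dimension. Thus it is a Grothendieck category and has enough injectives. Kernels, images and commutators commute with extension of the base field.

\medskip
\noindent\textbf{Free Hopf algebras}. The forgetful functor $U\colon\Hopf\to\Coalg$ has a left adjoint $F$ \cite{Ta}, with counit $\epsilon$. The $\Ee$-projective objects are the retracts of the $F(C)$ \cite[Lemmas 3.3 and 3.6]{GS}. Takeuchi's presentation of $F(C)$ commutes with field extensions and gives, for every algebra $R$, a natural bijection
\begin{equation}\label{units}
\mathrm{Alg}(F(C),R)\cong\Hom_\Bbbk(C,R)^\times
\end{equation}
onto the units of the convolution algebra. We put $\ZZ=\ab\circ F$, so that $\Hom_\Aa(\ZZ(C),M)=M(C)$. By \eqref{units}, $\ZZ(C)$ represents the affine group scheme $R\mapsto\Hom_\Bbbk(C,R)^\times$.

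\medskip
\noindent\textbf{Higher extensions}. An \emph{$n$-cube} $A$ is a functor $I\mapsto A_I$ on the poset of subsets of $[n]$. It is an \emph{$n$-fold extension} if $A_I\to\lim_{I'\supsetneq I}A_{I'}$ is surjective for each $I\ne[n]$. For a cube of Hopf algebras, or of groups, let $K_i$ be the kernel of $A_\emptyset\to A_{\{i\}}$, and let $K_I=\bigcap_{i\in I}K_i$, with $K_\emptyset=A_\emptyset$. We set
\begin{gather*}
K(A)=K_{[n]},\qquad D(A)=\prod_{I\subseteq[n]}[K_I,K_{[n]\setminus I}],\\
\GG(A)=\big(K(A)\cap[A_\emptyset,A_\emptyset]\big)\qq D(A).
\end{gather*}
Then $K(A)\qq D(A)$ is commutative, and $\GG(A)$ is the kernel of its canonical morphism to $\ab(A_\emptyset)$.

\begin{definition}
Let $A$ be an $r$-fold extension in $\Hopf$, for instance an object ($r=0$) or a surjection ($r=1$), and let $n\ge1$. An \emph{$n$-fold presentation} of $A$ is an $(n+r)$-fold extension $P$ whose face $(P_I)_{I\supseteq[n]}$ is $A$ and whose other vertices are $\Ee$-projective.
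\end{definition}

Presentations exist: define the missing vertices by $P_I=FU(\lim_{I'\supsetneq I}P_{I'})$, by descending induction on $I$.

\medskip
\noindent\textbf{The bar complex}. Applying $\ZZ$ to the nerve $(B^{\ot m})_{m\ge0}$ of a Hopf algebra $B$, and taking alternating sums of faces, gives a complex in $\Aa$, as in \cite{BK}. Let $\CC(B)$ be its quotient by the complex of the trivial Hopf algebra, which is a natural direct summand with homology in degree $0$ only. \emph{We define $\HH_m(B)$ as the homology of $\CC(B)$}. Its agreement with \cite{GS} for $m=2$ will be part of Theorem \ref{hopf}. Note that $\CC_0(B)=\zero$ and $\HH_1(B)=\ab(B)$.

For an $n$-cube $A$, let $\CC(A)$ be the total complex of the cube of complexes $\CC(A_I)$, so that
\[
\CC_m(A)=\bigoplus_{I\subseteq[n]}\CC_{m-n+|I|}(A_I),
\]
and let $\HH_m(A)$ be its homology. For a morphism $f$, the complex $\CC(f)$ is a mapping cone. A point $x$ of $K(A)$ gives a point $[x]$ of $\CC_1(A_\emptyset)$ which is a cycle of $\CC(A)$, and $[x]+[y]-[xy]$ is the boundary of $\pm[x|y]$. Hence there is a natural morphism of Hopf algebras
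\[
\theta_A\colon K(A)\longrightarrow\HH_{n+1}(A).
\]
Its composite with the projection $\HH_{n+1}(A)\to\HH_1(A_\emptyset)$ is the canonical morphism. The same definitions apply to groups and to sheaves of groups, with the free abelian group functor $\Z[-]$ in place of $\ZZ$.

\section{On the class of surjections of cocommutative Hopf algebras}
We first measure how far surjections are from being cleft, and then prove the property that will take the place of coalgebra sections. A normal extension of $B$ is \emph{weak universal} if it factors through every normal extension of $B$.

\begin{proposition}\label{fields}
Every surjection in $\Hopf$ is cleft if and only if $\Bbbk$ is algebraically closed of characteristic zero. Moreover, the following are equivalent:
\begin{itemize}
\item[1)] $\Hopf$ has enough regular projectives;
\item[2)] every object has a weak universal normal extension;
\item[3)] $\operatorname{char}\Bbbk=0$ and $[\overline\Bbbk:\Bbbk]\le2$.
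\end{itemize}
\end{proposition}
\begin{proof}
Let $\Bbbk$ be algebraically closed of characteristic zero. By the Cartier--Gabriel--Kostant and Poincar\'e--Birkhoff--Witt theorems, $A$ is naturally isomorphic as a coalgebra to $\Sym(\mathfrak g)\ot\Bbbk G$, where $\mathfrak g$ and $G$ consist of its primitive and grouplike elements. A surjection is therefore onto on both $\mathfrak g$ and $G$. A linear section and a set-theoretic section then give a coalgebra section.

We use two families of surjections in $\Aa$. In characteristic $p$, let $f_j$ be dual to
\[
\Bbbk[s]/(s^p)\longrightarrow\Bbbk[t]/(t^{p^{j+1}}),\qquad s\mapsto t^{p^j},
\]
with $s,t$ primitive. A subcoalgebra of dimension $d$ of the domain of $f_j$ is dual to $\Bbbk[t]/(t^d)$, so it maps onto the codomain only if $d>p^j$. In particular, $f_1$ is not cleft.

Next, let $L/\Bbbk$ be a finite Galois extension with group $\Gamma$ (compare \cite{CK}). The augmentation $\Z\Gamma\to\Z$ induces, by Galois descent, a surjection $f_L\colon L[\Z\Gamma]^\Gamma\to\Bbbk[\Z]$. Subcoalgebras of its domain correspond to $\Gamma$-stable subsets of $\Z\Gamma$. The order of the stabiliser of an element of $\Z\Gamma$ divides its augmentation. So a subcoalgebra whose image contains the generator of $\Z$ has dimension at least $[L:\Bbbk]$. Thus $f_L$ is not cleft if $L\ne\Bbbk$, and the first assertion follows.

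$1)\Rightarrow2)$. If $P\to B$ is a surjection with kernel $R$ and $P$ is regular projective, then $P\qq[R,P]\to B$ is weak universal.

$2)\Rightarrow3)$. Let $E\to B$ be weak universal, and let $C\subseteq B$ be a finite-dimensional subcoalgebra. Then $C$ lies in the image of a subcoalgebra of $E$ of some finite dimension $d$. It therefore lies in the image of a subcoalgebra of dimension at most $d$ of every normal extension of $B$. The $f_j$ now exclude positive characteristic, and the $f_L$ bound the degrees of the finite Galois extensions. So $[\overline\Bbbk:\Bbbk]$ is finite, hence at most $2$ by the Artin--Schreier theorem.

$3)\Rightarrow1)$. Let $L=\overline\Bbbk$, with dual $\Bbbk$-coalgebra $L^*$. Coalgebra maps $L^*\ot B\to A$ correspond to $L$-coalgebra maps $L\ot B\to L\ot A$. By the first assertion, they lift along surjections. So $F(L^*\ot B)$ is regular projective, and it maps onto $B$.
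\end{proof}

Call a morphism of coalgebras $q\colon T\to C$ a \emph{cover} if the functor $T\cotens_C-$ on $C$-comodules is exact and faithful. Equivalently, $T$ is an injective cogenerator among $C$-comodules.

\begin{lemma}\label{covers}
The following properties hold:
\begin{itemize}
\item[1)] every surjection in $\Hopf$ is a cover;
\item[2)] covers are stable under composition and pullback;
\item[3)] a cover is surjective, and is the coequaliser of its kernel pair.
\end{itemize}
\end{lemma}
\begin{proof}
A Hopf algebra with cocommutative coradical is an injective cogenerator over each of its quotient module coalgebras (\cite{Ma}; see \cite[Corollary 8.5]{Sk}). This gives 1). Associativity of the cotensor product gives 2). For 3), the diagram $T\cotens_CT\rightrightarrows T\to C$ becomes a split coequaliser after applying $T\cotens_C-$. It is thus a coequaliser of vector spaces, hence of coalgebras.
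\end{proof}

\begin{theorem}\label{descent}
Let $T\to C$ be a cover, and let $T_m=T\cotens_C\cdots\cotens_CT$, with $m+1$ factors. Then the complex
\[
\cdots\to\ZZ(T_2)\to\ZZ(T_1)\to\ZZ(T_0)\to\ZZ(C)\to\zero,
\]
whose differentials are the alternating sums of the projections, is exact in $\Aa$.
\end{theorem}
\begin{proof}
The complex is the filtered colimit of the complexes of the covers $T\cotens_CC'\to C'$, where $C'\subseteq C$ is finite-dimensional. We may thus suppose $C$ finite-dimensional. From now on we only use that $T$ is an injective comodule mapping onto $C$. Both properties survive field extensions, so we may suppose $\Bbbk$ algebraically closed. Since $\ZZ$ preserves coproducts, we may also suppose $C$ irreducible.

Now $\Lambda=C^*$ is local, with nilpotent maximal ideal $\mathfrak m$ and residue field $\Bbbk$. The injective comodule $T$ is a non-zero direct sum of copies of $C$, and hence so is every $T_m$. Let $\overline T\neq0$ be the fibre of $T$ over the grouplike element of $C$.

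Fix a commutative algebra $R$, and put $T_{-1}=C$ and $E^m=\Hom_\Bbbk(T_m,R)$. Then $E^\bullet$ is a coaugmented cosimplicial commutative $\Lambda$-algebra. Since $\Hom_\Bbbk(C\ot W,R)=\Lambda\ot\Hom_\Bbbk(W,R)$ for every vector space $W$, each $E^m$ is a free $\Lambda$-module, and
\[
\overline E{}^m:=E^m/\mathfrak mE^m=\Hom_\Bbbk\big(\overline T{}^{\ot(m+1)},R\big).
\]
The coalgebra $\overline T$ contains a grouplike element. Inserting it as first tensor factor gives algebra maps $\overline E{}^{m+1}\to\overline E{}^m$. These contract both the additive complex $\overline E{}^\bullet$ and the multiplicative complex $(\overline E{}^\bullet)^\times$.

The complex $(E^\bullet)^\times$ has a finite filtration by the subcomplexes $1+\mathfrak m^jE^\bullet$. Its successive quotients are $(\overline E{}^\bullet)^\times$ and the complexes $(\mathfrak m^j/\mathfrak m^{j+1})\ot\overline E{}^\bullet$ for $j\ge1$. Hence $(E^\bullet)^\times$ is exact. By \eqref{units}, the complex of affine group schemes represented by the complex in the statement is exact on $R$-points for every $R$. It is therefore exact in $\Aa^{\mathrm{op}}$.
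\end{proof}

\section{Homology of higher extensions}
In this section we compute the homology of $\Ee$-projective objects, and the first non-vanishing homology of an arbitrary $n$-fold extension.

\begin{lemma}\label{acyclic}
If $P$ is $\Ee$-projective, then $\HH_m(P)=\zero$ for all $m\ge2$.
\end{lemma}
\begin{proof}
We use the dimension shifting familiar from group cohomology. Call \emph{$P$-module} an object $M\in\Aa$ with an internal action of $P$ by automorphisms. Let $H^m(P,M)$ be the cohomology of the groups $M(P^{\ot m})$, with the usual differential.

A $2$-cocycle defines an internal group structure on $M\ot P$, for which the projection to $P$ is a cleft extension. This projection splits in $\Hopf$, so the cocycle is a coboundary. Thus $H^2(P,M)=0$ for all $M$.

The exponential $M^P$ in $\Coalg$ is a $P$-module via $(g\phi)(x)=\phi(xg)$. Its cohomology vanishes in positive degrees, by the homotopy
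\[
(sz)(g_1,\dots,g_{m-1})(x)=z(x,g_1,\dots,g_{m-1})(1).
\]
The module morphism $M\to M^P$, $a\mapsto(x\mapsto xa)$, is split in $\Aa$ by evaluation at $1$. If $M'$ is its cokernel, we thus get a short exact sequence of cochain complexes, and $H^{m+1}(P,M)\cong H^m(P,M')$ for $m\ge1$. Hence $H^m(P,-)=0$ for $m\ge2$. Finally, $\Hom_\Aa(\HH_m(P),J)=H^m(P,J)$ for every injective $J\in\Aa$ with trivial action.
\end{proof}

The next lemma is the form of the Hurewicz theorem of \cite{BL} that underlies \cite{BE}. We give a proof, because we need the isomorphism to be induced by $\theta$.

\begin{lemma}\label{groups}
Let $G$ be an $n$-fold extension of groups. Then $\HH_m(G)=0$ for $m\le n$, and $\theta_G$ is surjective with kernel $D(G)$.
\end{lemma}
\begin{proof}
Call a cube $X$ \emph{split} if, for each $i$, the morphism of $(n-1)$-cubes $(X_I\to X_{I\cup\{i\}})_{I\not\ni i}$ has a section. Functors preserve split cubes. The kernel of a split cube of groups in any one direction is a split $(n-1)$-cube.

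\emph{Step 1: a split cube $Q$ of free groups}. For a free group, $\CC$ is naturally quasi-isomorphic to the abelianisation placed in degree $1$. Taking kernels in one direction after another, we see that $\HH_m(Q)=0$ for $m\ne n+1$, and that $\theta_Q$ is the canonical map $K(Q)\to K(\ab\,Q)$.

The section in direction $i$ gives an idempotent endomorphism $e_i$ of $Q_\emptyset$, which has kernel $K_i$ and preserves every $K_j$. Lift an element of $K(\ab\,Q)$ to $Q_\emptyset$, and apply $x\mapsto xe_i(x)^{-1}$ for $i=1,\dots,n$. The result is a lift in $K(Q)$. So $\theta_Q$ is onto, with kernel $K(Q)\cap[Q_\emptyset,Q_\emptyset]$.

Put $D_j=\prod_{I\subseteq[j]}[K_I,K_{[j]\setminus I}]$, so that $D_0=[Q_\emptyset,Q_\emptyset]$ and $D_n=D(Q)$. Let $I\sqcup I'=[j-1]$, $x\in K_I$ and $y\in K_{I'}$. Modulo $D_j$, the element $xe_j(x)^{-1}\in K_{I\cup\{j\}}$ centralises $K_{I'}$, and $ye_j(y)^{-1}$ centralises $K_I$. Hence $[x,y]\equiv[e_jx,e_jy]$, and so $z\equiv e_j(z)$ for all $z\in D_{j-1}$. This gives $D_{j-1}\cap K_j\subseteq D_j$. By induction, the kernel of $\theta_Q$ is $D(Q)$.

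\emph{Step 2: $G$ is split as a cube of sets}. Fix $i$. We construct sections $s_I\colon G_{I\cup\{i\}}\to G_I$ by descending induction on $I\not\ni i$. For $I'\supsetneq I$, map $G_{I\cup\{i\}}$ to $G_{I'\cup\{i\}}$ by the structure map, and follow this by $s_{I'}$ if $i\notin I'$. This defines a map to $\lim_{I'\supsetneq I}G_{I'}$, and any lift of it to $G_I$ serves as $s_I$.

\emph{Step 3: the general case}. Let $Q_\bullet\to G$ be the vertexwise simplicial resolution given by the free group comonad. By Step 2, each $Q_j$ is a split cube of free groups. At each vertex the augmented simplicial set is contractible. So the double complex $\CC(Q_\bullet)$ gives a spectral sequence $E^1_{j,m}=\HH_m(Q_j)\Rightarrow\HH_{j+m}(G)$. By Step 1, $\HH_m(G)=0$ for $m\le n$, and
\[
\HH_{n+1}(G)\cong\pi_0\big(K(Q_\bullet)/D(Q_\bullet)\big).
\]
By the long exact homotopy sequence, the kernel of a degreewise surjection between simplicial resolutions is a resolution of the kernel. Applying this in one direction after another gives $\pi_0K_I(Q_\bullet)=K_I(G)$ for all $I$. In particular $D(Q_0)$ maps onto $D(G)$, and the displayed group is $K(G)/D(G)$. By naturality of $\theta$ along $Q_0\to G$, this isomorphism is induced by $\theta_G$.
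\end{proof}

\begin{theorem}\label{hurewicz}
Let $A$ be any $n$-fold extension in $\Hopf$. Then $\HH_m(A)=\zero$ for $m\le n$, and $\theta_A$ induces an isomorphism $K(A)\qq D(A)\cong\HH_{n+1}(A)$.
\end{theorem}
\begin{proof}
Choose an infinite cardinal $\kappa\ge\dim A_\emptyset$. By Lemma \ref{covers}, the coalgebras of dimension at most $\kappa$ form an essentially small site with finite limits, whose covering families are the single covers. By the same lemma, $h_X=\Coalg(-,X)$ is a sheaf for every coalgebra $X$.

By Deligne's theorem \cite[VI.9]{SGA}, the topos of a site with finite limits and finite covering families has enough points. The functor $h$ preserves limits and sends the covers of the site to epimorphisms. So every stalk of $h_A$ is an $n$-fold extension of groups. Stalks commute with $\Z[-]$, homology, images and generated subgroups. Lemma \ref{groups} therefore gives
\begin{equation}\label{sheaf}
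\HH_m(h_A)=0\quad(m\le n),\qquad\theta\colon h_{K(A)}/\mathcal D\xrightarrow{\ \cong\ }\HH_{n+1}(h_A),
\end{equation}
where $\mathcal D$ is generated by the images of the commutator maps $h_{K_I}\times h_{K_{[n]\setminus I}}\to h_{K(A)}$.

Let $J\in\Aa$ be injective. The \v Cech complex of $h_J$ for a cover $T\to C$ is $\Hom_\Aa(\ZZ(T_\bullet),J)$. It has no higher cohomology, by Theorem \ref{descent}. A sheaf with no higher \v Cech cohomology for any covering has no higher cohomology on any object of the site (Cartan's criterion, \cite[V.4]{SGA}). Thus $\Ext^i(\Z[h_X],h_J)=0$ for $i>0$ and all $X$ in the site.

The terms of $\CC(h_A)$ are finite sums of direct summands of such sheaves $\Z[h_X]$. Moreover $\Hom(\CC(h_A),h_J)=\Hom_\Aa(\CC(A),J)$, by the Yoneda lemma. We obtain a hyper-Ext spectral sequence
\[
\Ext^i(\HH_m(h_A),h_J)\Longrightarrow\Hom_\Aa(\HH_{i+m}(A),J).
\]
By \eqref{sheaf}, the abutment vanishes in degrees at most $n$. In degree $n+1$, composition with $\theta_A$ identifies it with the group of homomorphisms $h_{K(A)}\to h_J$ that kill $\mathcal D$. By the Yoneda lemma again, this group is $\Hom_\Aa(K(A)\qq D(A),J)$. Since $\Aa$ has enough injectives, both assertions follow.
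\end{proof}

\section{Classification of normal extensions}
The classification in \cite[Proposition 5.4]{GS} concerns cleft normal extensions, and uses one that is weakly universal among them. By Proposition \ref{fields}, arbitrary normal extensions need another approach. For $M\in\Aa$, let $\CExt(B,M)$ be the set of equivalence classes of central extensions of $B$ with kernel $M$. It is functorial in $M$ by push-forward.

\begin{theorem}\label{classification}
For $B\in\Hopf$ and $M\in\Aa$ there is a natural bijection between $\CExt(B,M)$ and the hyper-Ext group $\Ext^2_\Aa(\CC(B),M)$. It yields an exact sequence
\[
0\to\Ext^1_\Aa(\HH_1B,M)\to\CExt(B,M)\to\Hom_\Aa(\HH_2B,M)\to\Ext^2_\Aa(\HH_1B,M).
\]
If $\HH_1(B)=\zero$, then the category of all central extensions of $B$ has an initial object, whose kernel is $\HH_2(B)$.
\end{theorem}
\begin{proof}
Choose an injective resolution $M\to J^\bullet$. Put $J=J^0$, and let $\pi\colon J\to M'$ be the cokernel of $M\to J$.

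Every central extension $E\to B$ with kernel $J$ is cleft. Indeed, $(x,y)\mapsto xy^{-1}$ is a \v Cech cocycle $E\cotens_BE\to J$. By Theorem \ref{descent}, it equals $w(x)w(y)^{-1}$ for a coalgebra map $w\colon E\to J$. By Lemma \ref{covers}, $x\mapsto w(x)^{-1}x$ then descends to a section $B\to E$.

To a central extension $A$ with kernel $M$, associate its push-forward $E=(J\ot A)\qq M$ and the morphism $\chi\colon E\to M'$, $(j,a)\mapsto\pi(j)$. Conversely, let $E$ be a central extension with kernel $J$, and let $\chi\colon E\to M'$ extend $\pi$. Then $E\to M'\ot B$ is surjective with kernel $M$, so $\Hker(\chi)$ is a central extension of $B$ with kernel $M$. By the Short Five Lemma, these constructions are mutually inverse on equivalence classes.

A unit-preserving coalgebra section identifies $E$ with $J\ot B$, with
\[
(j,b)(j',b')=(j+j'+z(b,b'),bb'),\qquad\chi(j,b)=\pi(j)+u(b).
\]
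Here $z\colon\CC_2(B)\to J$ and $u\colon\CC_1(B)\to M'$ are subject exactly to the conditions $dz=0$ and $\pi z=du$. A change of section adds $(dv,\pi v)$ to $(z,u)$, where $v\colon\CC_1(B)\to J$ is arbitrary. Since $\CC_0(B)=\zero$, the classes of such pairs form the second cohomology group of the total complex $\Hom_\Aa(\CC(B),J^\bullet)$. This is the required bijection. The exact sequence consists of the low-degree terms of the spectral sequence with $E_2^{i,m}=\Ext^i_\Aa(\HH_mB,M)$.

If $\HH_1(B)=\zero$, then $\CExt(B,-)$ is represented by $\HH_2(B)$. So the extension corresponding to the identity maps to every central extension $A$, and the induced morphism on kernels is unique. Two such morphisms thus differ by a morphism from $B$ to the kernel of $A\to B$, which must be trivial.
\end{proof}

\begin{remark}
This initial extension need not be cleft. Take $i,j\in\mathrm{SL}_2(\mathbb F_5)$ generating a quaternion subgroup, and let $\mathrm{Gal}(\mathbb C/\mathbb R)$ act by conjugation with $i$. Then $\mathbb C[\mathrm{SL}_2(\mathbb F_5)]\to\mathbb C[\mathrm{PSL}_2(\mathbb F_5)]$ descends to a central extension of a real Hopf algebra $B$ with $\HH_1(B)=\zero$. The class of $j$ is fixed but has no fixed lift. So neither this extension nor the initial one is cleft.
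\end{remark}

\section{Hopf formulae in all degrees}
We can now describe the homology of objects and of surjections by means of arbitrary presentations.

\begin{theorem}\label{hopf}
Let $P$ be an $n$-fold presentation of an $r$-fold extension $A$ in $\Hopf$. There is an isomorphism, natural in $P$,
\[
\HH_{n+r+1}(A)\cong\GG(P)=\big(K(P)\cap[P_\emptyset,P_\emptyset]\big)\qq D(P).
\]
In particular, for every surjection $P\to B$ with $\Ee$-projective domain and kernel $R$, cleft or not,
\[
\HH_2(B)\cong(R\cap[P,P])\qq[R,P].
\]
Thus $\HH_2$ is naturally isomorphic to the functor $\HH_2=\pi_1$ of \cite{GS}.
\end{theorem}
\begin{proof}
Put $N=n+r$. The complex $\CC(A)$ is a subcomplex of $\CC(P)$. The quotient $Y$ has a finite filtration whose factors are the complexes $\CC(P_I)$ shifted by $N-|I|$, for $I\not\supseteq[n]$. The factor with $I=\emptyset$ is a quotient of $Y$. By Lemma \ref{acyclic}, the factor of index $I$ has homology in degree $N-|I|+1$ only. Hence $H_{N+2}(Y)=\zero$, and $H_{N+1}(Y)\to\HH_1(P_\emptyset)$ is a monomorphism. This gives an exact sequence
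\[
\zero\to\HH_{N+1}(A)\to\HH_{N+1}(P)\to\HH_1(P_\emptyset).
\]
By Theorem \ref{hurewicz}, the last arrow is $K(P)\qq D(P)\to\ab(P_\emptyset)$, whose kernel is $\GG(P)$. The final assertion follows by restricting to cleft presentations.
\end{proof}

\begin{remark}
The theorem makes the Hopf quotients computable. Suppose, for instance, that $\Bbbk$ is algebraically closed of characteristic zero, and let $X$ be the set of grouplikes of a coalgebra $C$. The convolution logarithm, used as in \cite{Sw68}, identifies $\Hom_\Bbbk(C,R)^\times$ with $(R^\times)^X\times\Hom_\Bbbk(C/\Bbbk X,R)$ for commutative $R$. Hence $\ZZ(C)\cong\Bbbk[\Z X]\ot\Sym(C/\Bbbk X)$, naturally in $C$. If $G$ is the group of grouplikes of $B$, then $\Bbbk G$ is a retract of $B$, and the bar complex gives
\[
\HH_m(B)\cong\Bbbk[H_m(G,\Z)]\ot\Sym\big(\mathrm{Tor}^B_m(\Bbbk,\Bbbk)/H_m(G,\Bbbk)\big)\qquad(m\ge1).
\]
\end{remark}

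\subsection{A long Stallings--Stammbach sequence}
The following result extends \cite[Theorem 6.7]{GS} to all surjections and all degrees. For semi-abelian categories with enough projectives, a sequence of this shape is due to T.~Everaert \cite{Ev}.

\begin{theorem}\label{long}
Every surjection $f\colon A\to B$ in $\Hopf$, with kernel $K$, induces a natural long exact sequence
\begin{multline*}
\cdots\to\HH_{m+1}(B)\to\HH_{m+1}(f)\to\HH_m(A)\to\HH_m(B)\to\cdots\\
\cdots\to\HH_2(A)\to\HH_2(B)\to K\qq[K,A]\to\HH_1(A)\to\HH_1(B)\to\zero.
\end{multline*}
For $m\ge2$, the relative term $\HH_{m+1}(f)$ is isomorphic to $\GG(P)$ for any $(m-1)$-fold presentation $P$ of $f$.
\end{theorem}
\begin{proof}
Take the homology sequence of the mapping cone $\CC(f)$. Theorem \ref{hurewicz} gives $\HH_1(f)=\zero$ and $\HH_2(f)\cong K\qq[K,A]$. The last assertion is the case $r=1$ of Theorem \ref{hopf}.
\end{proof}

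The Galois group of a normal extension $f\colon A\to B$ is $\GG(f)=\Hker(f)\cap[A,A]$ \cite{Jan}. The next result shows that $\pi_1(B)$ has a meaning independent of the class $\Ee$. The idea of describing homology by limits is taken from \cite{GV}.

\begin{corollary}\label{limit}
The fundamental group $\pi_1(B)$ is the limit of the Galois groups of all normal extensions of $B$, and it maps onto each of them.
\end{corollary}
\begin{proof}
Theorem \ref{long} provides a cone of surjections $\delta_f\colon\HH_2(B)\to\GG(f)$. Any two normal extensions $A,A'$ of $B$ receive morphisms from $p\colon P\qq[R,P]\to B$, where $P=FU(A\times_BA')$ and $R=\Hker(P\to B)$. By Theorem \ref{hopf}, $\delta_p$ is invertible. Given another cone $(x_f)$, the morphism $\delta_p^{-1}x_p$ is therefore the same for all $p$ with $\delta_p$ invertible. It is the unique factorisation of $(x_f)$ through $(\delta_f)$.
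\end{proof}

For a normal Hopf subalgebra $K$ of $A$, put $[K,{}_0A]=K$ and $[K,{}_{c}A]=[[K,{}_{c-1}A],A]$. Let $\gamma_{c+1}A=[A,{}_cA]$. Since the quotients by these Hopf subalgebras no longer have to be cleft, the argument of J.~Stallings \cite{St} applies.

\begin{corollary}
If a morphism $A\to B$ in $\Hopf$ is bijective on $\HH_1$ and surjective on $\HH_2$, then it induces isomorphisms $A\qq\gamma_cA\cong B\qq\gamma_cB$ for all $c$.
\end{corollary}
\begin{proof}
For $c\ge2$, Theorem \ref{long} identifies $\gamma_cA\qq\gamma_{c+1}A$ with the cokernel of $\HH_2(A)\to\HH_2(A\qq\gamma_cA)$, and likewise for $B$. Conclude by induction and the Short Five Lemma.
\end{proof}

\section{Hopf formulae with nilpotent coefficients}
We finally replace $\ab$ by the reflector $A\mapsto A\qq\gamma_{c+1}A$, where $c\ge1$. For a surjection $f\colon A\to B$ with kernel $K$, set
\[
\GG_c(f)=(K\cap\gamma_{c+1}A)\qq[K,{}_cA],\qquad\MM_c(B)=\GG_c(\epsilon_B).
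\]
Thus $\MM_c$ is defined by the canonical cleft presentation. It is the analogue of Baer's $c$-nilpotent multiplier of a group, and $\MM_1\cong\HH_2$. The formal part of the argument is the same as for groups.

\begin{lemma}\label{formal}
If $f$ is a split epimorphism in $\Hopf$, then $\GG_c(f)=\zero$. For surjections $g\colon P\to A$ and $f\colon A\to B$, the sequence $\GG_c(g)\to\GG_c(fg)\to\GG_c(f)\to\zero$ is exact.
\end{lemma}
\begin{proof}
The Hopf algebra $\gamma_{c+1}A$ is generated by the image of the iterated commutator map $A^{\ot(c+1)}\to A$. Modulo $[K,{}_cA]$, the points of $K$ lie in the $c$-th centre of the group of points, so they do not affect commutators of length $c+1$. If $s$ is a section of $f$, then $sf$ and the identity therefore agree on $\gamma_{c+1}A$ modulo $[K,{}_cA]$. As $sf$ is trivial on $K$, the first claim follows.

For the second, $g$ maps $\Hker(fg)\cap\gamma_{c+1}P$ onto $K\cap\gamma_{c+1}A$ with kernel $\Hker(g)\cap\gamma_{c+1}P$, and it maps $[\Hker(fg),{}_cP]$ onto $[K,{}_cA]$.
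\end{proof}

The filtrations below are increasing, exhaustive and indexed by $\mathbb N$, and subspaces carry the induced filtration. Two nested subspaces with the same associated graded space are then equal.

Let $T$ be a pointed coalgebra. A linear map on $T$ is convolution invertible exactly when its values on grouplikes are invertible. By \eqref{units}, $F(T)$ is thus the tensor algebra of $T$ with the grouplikes inverted. Consequently, any coalgebra filtration of $T$ starting with the coradical makes $F(T)$ a filtered Hopf algebra, with $\gr F(T)=F(\gr T)$.

We give the coradical of $T$ weight $0$, and the $m$-th term of its coradical filtration weight $2m-1$, for $m\ge1$. Since $(2i-1)+(2j-1)<2(i+j)-1$, the coalgebra $\gr T$ is spanned by grouplikes $g$ and by elements $v$ with $\Delta(v)=g\ot v+v\ot g$. Hence $\gr F(T)$ is the free product of the algebra of a free group and a free algebra on primitive elements $g^{-1}v$.

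\begin{lemma}\label{flat}
For this filtration, $\gr\gamma_cF(T)=\gamma_c\gr F(T)$ for all $c\ge1$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ follows by taking leading terms of commutators. We prove the other one by lifting to the integers.

\emph{Step 1: reduction to divided powers}. Each irreducible component of $T$ embeds in a divided power coalgebra \cite[Chapter XII]{Sw}. So $T$ embeds in a direct sum $E$ of such coalgebras with the same grouplikes, and its filtration is induced by that of $E$. By the description above, $\gr F(T)$ is a retract of $\gr F(E)$. Hence $\gr F(T)\cap\gamma_c\gr F(E)=\gamma_c\gr F(T)$, and it suffices to treat $E$.

We have $F(E)=\Bbbk\ot H$, where $H$ is the free product of rings $\Z G*\Z\langle u_{x,\alpha}\rangle$. Here $G$ is the free group on the grouplikes $x$ of $E$, and $\alpha$ runs over non-zero finitely supported multi-indices. The comultiplication makes each series $u_x(t)=1+\sum_\alpha u_{x,\alpha}t^\alpha$ grouplike, and $u_{x,\alpha}$ has weight $2|\alpha|-1$. Thus $H'=\gr H$ is the same ring, with the $u_{x,\alpha}$ primitive. Define subrings $\gamma_cH$ and $\gamma_cH'$ recursively by the same generators as over a field. Their images span $\gamma_c(\Bbbk\ot H)$ and $\gamma_c(\Bbbk\ot H')$.

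\emph{Step 2: $\gamma_cH'$ is an additive direct summand of $H'$}. Let $V$ be the free $\Z G$-module on the $u_{x,\alpha}$, and let $L$ be the free Lie ring on the abelian group $V$. Then $H'=\mathcal U(L)\#\Z G$, where $\mathcal U$ denotes the enveloping ring. Let $\mathfrak a$ be the augmentation ideal of $\Z G$. Let $L_c$ be spanned by the Lie monomials in elements $v_i\in\mathfrak a^{j_i}V$ with $\sum_i(j_i+1)\ge c$.

By Magnus' theorem, the groups $\mathfrak a^j/\mathfrak a^{j+1}$ are free abelian \cite[Chapter 5]{MKS}. So we can write $V=V_1\oplus\dots\oplus V_c$ with $\mathfrak a^{j-1}V=\bigoplus_{i\ge j}V_i$ for $j\le c$. For the resulting grading of $L$, the part of degree at least $c$ is $L_c$. By the Poincar\'e--Birkhoff--Witt theorem, $H'_c=\mathcal U(L_c)\#\Z[\gamma_cG]$ is then a direct summand of $H'$. We show by induction that $\gamma_cH'=H'_c$, the case $c=1$ being clear.

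For $g\in G$ and $a,b\in L$ we have
\[
(g-1)[a,b]=[(g-1)a,b]+[ga,(g-1)b].
\]
This gives $\mathfrak aL_d\subseteq L_{d+1}$ for all $d$. By induction on $j$, it also gives $[\mathfrak a^jV,L_d]\subseteq[L_c,L]+\mathfrak aL_c$ whenever $j+d\ge c$. Hence $L_{c+1}=[L_c,L]+\mathfrak aL_c$. The Hopf commutator of two primitives is their Lie bracket, and that of a primitive $a$ with $g\in G$ is $(1-g)a$. Therefore $H'_{c+1}\subseteq[H'_c,H']$.

Conversely, $\gamma_cG\subseteq1+\mathfrak a^c$ acts trivially on $L/L_{c+1}$. So $H'_c$ has central image in $\mathcal U(L/L_{c+1})\#\Z[G/\gamma_{c+1}G]$. Over $\Q$, the Hopf kernel of this quotient is $\Q\ot H'_{c+1}$. Thus $[H'_c,H']\subseteq H'\cap(\Q\ot H'_{c+1})=H'_{c+1}$.

\emph{Step 3: comparison over $\Q$}. The coefficient of $t^\alpha$ in $\log u_x(t)$ is primitive in $\Q\ot H$, and equals $u_{x,\alpha}$ modulo lower weights. These coefficients define a filtered isomorphism of Hopf algebras $\Q\ot H'\to\Q\ot H$ whose associated graded map is the identity. With Step 2, this gives
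\[
\gamma_cH'\subseteq\gr\gamma_cH\subseteq H'\cap(\Q\ot\gamma_cH')=\gamma_cH'.
\]
So the filtered abelian group $H/\gamma_cH$ has torsion-free graded pieces. Tensoring with $\Bbbk$ therefore preserves the inclusion $\gamma_cH\subseteq H$ and its induced filtration. Hence $\gr\gamma_c(\Bbbk\ot H)=\Bbbk\ot\gamma_cH'=\gamma_c(\Bbbk\ot H')$.
\end{proof}

\begin{proposition}\label{freesurj}
If $q\colon T\to C$ is a surjection of coalgebras, then $\GG_c(F(q))=\zero$.
\end{proposition}
\begin{proof}
We may suppose $\Bbbk$ algebraically closed, so that $T$ and $C$ are pointed. Filter $T$ as above, and give $C$ the image filtration, which starts with its coradical. Put $P=F(T)$, $P'=F(C)$ and $N=\Hker(F(q))$. Since $\gr q$ is surjective, $\gr P'$ is freely generated by grouplike and primitive elements which lift to elements of the same kind in $\gr P$. Hence $\gr F(q)$ is a split epimorphism of Hopf algebras. Let $N'$ be its kernel.

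We claim that $\gr N=N'$. The inclusion $\subseteq$ is clear. Consider the cobar complex
\[
P\xrightarrow{\ d\ }P\ot P'\longrightarrow P\ot P'\ot P'\longrightarrow\cdots,\qquad d(x)=x_1\ot F(q)(x_2)-x\ot1.
\]
It is filtered, and the kernel of $d$ is $N$. Its associated graded complex is exact in positive degrees, because $\gr P$ is an injective $\gr P'$-comodule (Lemma \ref{covers}). Lift an element of $N'$ of degree $m$ to some $x\in P$ of weight $m$. Then $d(x)$ is a cocycle of weight less than $m$, and its leading term is a coboundary. So we can lower the weight of $d(x)$ by changing $x$ in weight less than $m$. After finitely many steps $d(x)=0$, which proves the claim.

Lemmas \ref{flat} and \ref{formal} now give
\[
\gr(N\cap\gamma_{c+1}P)\subseteq N'\cap\gamma_{c+1}\gr P=[N',{}_c\gr P]\subseteq\gr[N,{}_cP].
\]
Since $[N,{}_cP]\subseteq N\cap\gamma_{c+1}P$, the two are equal.
\end{proof}

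\begin{theorem}\label{nilpotent}
For each $c\ge1$, every surjection $f\colon A\to B$ in $\Hopf$, with kernel $K$, induces a natural exact sequence
\[
\MM_c(A)\to\MM_c(B)\to K\qq[K,{}_cA]\to A\qq\gamma_{c+1}A\to B\qq\gamma_{c+1}B\to\zero.
\]
If $A$ is $\Ee$-projective, then $\MM_c(B)\cong(K\cap\gamma_{c+1}A)\qq[K,{}_cA]$.
\end{theorem}
\begin{proof}
We have $f\epsilon_A=\epsilon_BFU(f)$. By Proposition \ref{freesurj} and Lemma \ref{formal}, $FU(f)$ induces an isomorphism $\GG_c(f\epsilon_A)\cong\MM_c(B)$. Lemma \ref{formal}, applied to $\epsilon_A$ and $f$, then gives an exact sequence
\[
\MM_c(A)\to\MM_c(B)\to\GG_c(f)\to\zero.
\]
The morphism $K\qq[K,{}_cA]\to A\qq\gamma_{c+1}A$ has kernel $\GG_c(f)$, normal image, and cokernel $B\qq\gamma_{c+1}B$. This proves the first assertion. If $A$ is $\Ee$-projective, then $\epsilon_A$ splits, so $\MM_c(A)=\zero$.
\end{proof}

We close by showing that cleftness cannot be dropped for arbitrary coefficients.

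\begin{proposition}\label{failure}
Let $\operatorname{char}\Bbbk=p>0$, and let $\mathcal B$ be the Birkhoff subcategory of $\Hopf$ formed by the objects of $\Aa$ killed by $p$. Define second homology relative to $\mathcal B$ by the Hopf formula for cleft $\Ee$-projective presentations. Then there is a surjection for which no exact 5-term sequence exists.
\end{proposition}
\begin{proof}
Let $B=\Bbbk[x]$, with $x$ primitive. It is a retract of the free Hopf algebra $\Bbbk[g^{\pm1}]*\Bbbk[x]$. So its identity is a cleft $\Ee$-projective presentation, and its second homology relative to $\mathcal B$ vanishes.

Let $A=\Bbbk[y,z]$ represent the additive group of Witt vectors $(y,z)$ of length two. Let $f\colon A\to B$ send $y$ to $0$ and $z$ to $x$. Its kernel $K=\Bbbk[y]$ lies in $\mathcal B$, and its kernel pair is $A\ot K$. So $f$ is normal relative to $\mathcal B$, and the middle term of its 5-term sequence is $K$. Exactness would force $K$ to embed in the reflection of $A$ into $\mathcal B$. But $p\cdot(y,z)=(0,y^p)$, so this reflection is $A/(y^p)$, and the map from $K$ is not injective.
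\end{proof}

\end{document}
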